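\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\FN}{\mathbb{N}}
\newcommand{\FZ}{\mathbb{Z}}
\newcommand{\FR}{\mathbb{R}}
\newcommand{\FQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Partial zeta values in families]{Sharp polynomial behavior of partial zeta values in families of real quadratic and totally real fields}
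\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jun and Lee showed that the partial zeta value at $s=-k$ is a polynomial in the parameter for a family of real quadratic fields with polynomial continued fractions. We find the optimal bound for the degree of this polynomial; for odd $k$ it is attained by every family. We also determine the least common denominator of the coefficients over all families, and show that the single family $\FQ(\sqrt{n^2+4n})$ attains it for every $k$.

We then pass to totally real fields of any degree and to ray classes. If the units of a family are given by polynomial matrices, the values at nonpositive integers are quasi-polynomials for large values of the parameter. The optimal degree is read off from the dual norm form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Dedekind zeta function of a totally real field $K$ is the sum, over the narrow ideal classes, of the partial zeta functions
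$$
\zeta(s,\fb)=\sum_{\fa\sim\fb,\ \fa\text{ integral}}N(\fa)^{-s}.
$$
Their values at $s=0,-1,-2,\ldots$ are rational by the theorem of Klingen and Siegel. When $K$ varies in a family with known units, formulas for these values give information on class numbers. Bir\'o \cite{Biro} solved the class number one problem for $\FQ(\sqrt{n^2+4})$ in this way, starting from the linear dependence on $n$ of partial Hecke $L$-values at $s=0$. Jun and Lee explained this dependence by continued fractions in \cite{JL1}, \cite{JL2}, and in \cite{JL} they treated ideal classes at all nonpositive integers.

Their setting is the following. Let $\cN\subset\FN$ be infinite. A \emph{quadratic family} consists of real quadratic fields $K_n$ and integral ideals $\fb_n$, for $n\in\cN$, such that
\begin{gather*}
\fb_n^{-1}=[1,\omega(n)],\qquad \omega(n)=[[a_0(n),\ldots,a_{\ell-1}(n)]],\\
N(\fb_n)N(x\omega(n)+y)=Q(n;x,y),
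\end{gather*}
with $a_i\in\FZ[t]$ and $Q\in\FZ[t][x,y]$. The double bracket is a purely periodic positive continued fraction, and $\ell$ is its least even period. Let $\Delta\in\FZ[t]$ be the discriminant of $Q$, and put
$$
\delta=\tfrac12\deg\Delta,\qquad D=\max_i\deg a_i .
$$
We assume $D\ge1$. The main theorem of \cite{JL} says that $\zeta(-k,\fb_n)=Z_k(n)$ for a polynomial $Z_k$. It also gives a bound $kC+D$ for the degree, with $C$ depending on the fundamental unit, and an explicit integer $C_k$, depending only on $k$, with $C_kZ_k\in\FZ[t]$.

The denominators of the \emph{values} are now understood. Duke \cite{Duke} conjectured that the denominator of $\zeta(-2k-1)$ clears that of $\zeta(-k,\fb)$. This was proved by O'Sullivan \cite{OS} and by Bekki and Sakamoto \cite{BS}, who also showed that the bound is sharp. For the \emph{coefficients} of $Z_k$, this gives only a bound involving $(\deg Z_k)!$, which depends on the family.

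Our first result gives the optimal form of both bounds of Jun and Lee. Write $s_p$ for the sum of the digits in base $p$, and let $h_p$ be the smallest odd number among the $\lfloor(2k+1)/p^e\rfloor$, $e\ge0$. Put
\begin{gather*}
\Lambda_k=\frac{(2k+1)!}{k!^2},\qquad \Pi_k=\prod_{p\text{ prime},\ s_p(h_p)\ge p}p,\\
C_k^*=\text{the denominator of }\frac{\zeta(-2k-1)}{\Lambda_k\Pi_k}.
\end{gather*}
We write $\lc$ for the leading coefficient.

\begin{thm}\label{main1}
Let $k\ge0$.
\begin{enumerate}
\item For every quadratic family, $\deg Z_k\le k\delta+(k+1)D$, and the coefficient of $t^{k\delta+(k+1)D}$ in $Z_k$ is
$$
\frac{|\zeta(-2k-1)|}{\Lambda_k}\,\lc(\Delta)^{k/2}\sum_{i:\ \deg a_i=D}\big((-1)^i\lc(a_i)\big)^{k+1}.
$$
In particular, $\deg Z_k=k\delta+(k+1)D$ whenever $k$ is odd.
\item For every quadratic family, $C_k^*Z_k\in\FZ[t]$.
\item For $K_n=\FQ(\sqrt{n^2+4n})$ and $\fb_n=O_{K_n}$, with $n^2+4n$ squarefree, the least common denominator of the coefficients of $Z_k$ is exactly $C_k^*$.
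\end{enumerate}
\end{thm}

The two denominators begin as follows.
$$
\begin{array}{c|cccccc}
k&0&1&2&3&4&5\\ \hline
C_k&12&720&30240&302400&665280&1816214400\\
C_k^*&12&720&7560&100800&83160&90810720
\end{array}
$$
Part (1) also corrects the degree bound in the arXiv version of \cite{JL}, which is too small for some families (Remark \ref{compare}).

Our second result removes the restrictions to quadratic fields, to continued fractions and to trivial conductor. A \emph{family of degree} $d\ge2$ assigns to each $n\in\cN$ a totally real field $K_n$ of degree $d$, a full lattice $M_n\subset K_n$ identified with $\FZ^d$ by a basis, and $d-1$ independent totally positive units preserving $M_n$. We require:
\begin{itemize}
\item the matrices of these units are $E_1(n),\ldots,E_{d-1}(n)$, where $E_i\in M_d(\FQ[t])$ and some $E_i$ has a nonconstant characteristic polynomial;
\item there is $F\in\FQ[t][x_1,\ldots,x_d]$ such that $F(n;x)$ is a positive multiple of the norm form of $M_n$.
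\end{itemize}
The second condition is essentially a normalization (Remark \ref{noF}). Let $U_n$ be the group generated by the given units and $M_n^+$ the set of totally positive elements of $M_n$. For a $U_n$-invariant function $f:(\FZ/q\FZ)^d\to\FQ$, put
$$
\zeta_n(s,f)=\sum_{x\in M_n^+/U_n}f(x)F(n;x)^{-s}.
$$
Suppose for example that $M_n=\fb_n^{-1}$, that $F(n;x)=N(\fb_n)N(x)$, and that $U_n$ is the group of all totally positive units. Then $f=1$ gives $\zeta(s,\fb_n)$. Characteristic functions of $U_n$-orbits give the narrow ray class partial zeta functions modulo $q$, and their linear combinations give partial Hecke $L$-functions.

The form $F$ is a product $L_1\cdots L_d$ of independent linear forms over an extension of $\FQ(t)$ (Lemma \ref{split}). Define $L_j^*$ by $\sum_jL_j(x)L_j^*(y)=x\cdot y$. Then $\Delta=\det(L_1,\ldots,L_d)^2$ and the dual form $F^*=L_1^*\cdots L_d^*$ do not depend on the factorization, so they are defined over $\FQ(t)$. Put
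$$
\delta=\tfrac12\deg\Delta,\qquad \nu=-\min\{\deg F^*(y): 0\ne y\in\FQ[t]^d\}.
$$

\begin{thm}\label{main2}
Fix a family of degree $d$ and an integer $q\ge1$. There are $m$ and $n_0$ with the following property. For every $k\ge0$ and every $f:(\FZ/q\FZ)^d\to\FQ$ there is a quasi-polynomial $Z_{k,f}$ over $\FQ$, with period $m$ and degree at most $(k+1)\nu-\delta$, such that
$$
\zeta_n(-k,f)=Z_{k,f}(n)
$$
for all $n\ge n_0$ in $\cN$ for which $f$ is $U_n$-invariant. If $k$ is odd and $f=1$, the degree is exactly $(k+1)\nu-\delta$ on every class modulo $m$ that contains infinitely many elements of $\cN$.
\end{thm}

In this generality one cannot omit the words ``quasi'' and ``$n\ge n_0$'', and there is no universal denominator (Remark \ref{necessary}). For ray classes in quadratic families, quasi-polynomial behavior was proved at $s=0$ in \cite{JL2} and predicted at negative integers in \cite{JL}. In higher degree, the earlier results known to us concern particular cubic families; see Byeon \cite{Byeon} and J.~H.~Lee \cite{Lee}, who use a formula of Halbritter and Pohst. We do not determine the exact degree in the cases where the upper bounds fail to be attained, and we do not prove a converse to Theorem \ref{main2}.

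The proof of Theorem \ref{main1} starts from the explicit formula of \cite{JL}, a positive continued fraction version of Zagier's formula \cite{Zagier}. As in Duke's work, we separate a power sum from a correction term made of Bernoulli numbers. The correction is handled by Kummer's congruences, as in \cite{OS}. Digit sums enter as they do in the work of Kellner and Sondow \cite{KS} on ordinary power sums. The new points are the exact denominator for sums of powers of a quadratic polynomial and a nonvanishing statement modulo $p$.

For Theorem \ref{main2} we apply Shintani's formula \cite{Shin} to the signed cones of Colmez, Diaz y Diaz and Friedman \cite{DF}. We combine it with parametric lattice point counting, which is due to Chen, Li and Sam \cite{CLS} and Woods \cite{Woods}, in the form given in \cite{BGW}. This yields rational functions of $n$, whose poles are removed by moving the cones. The degree comes from the functional equation and reduction theory over $\FQ[t]$.

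The paper is arranged as follows. Sections \ref{cf}--\ref{nonvanishing} treat quadratic families: the size of the zeta values, the upper bound for the denominator, and the lower bound. Sections \ref{families}--\ref{minimum} treat families of degree $d$. In Section \ref{application} we assemble the proofs and give examples.

\section{Partial zeta values and continued fractions}\label{cf}

In Sections \ref{cf}--\ref{nonvanishing} we fix $k\ge0$. Let $B_r$ and $B_r(x)$ be the Bernoulli numbers and polynomials. For $r\ge1$ put $\beta_r=B_r/r$ if $r$ is even and $\beta_r=0$ if $r$ is odd. We write
$$
z=\beta_{2k+2}=-\zeta(-2k-1),\qquad r'=2k+2-r .
$$
Note that $(-1)^kz>0$.

\subsection{The explicit formula}
Let $\fb^{-1}=[1,\omega]$ with $\omega=[[a_0,\ldots,a_{\ell-1}]]$ of least even period $\ell$, and extend the $a_i$ periodically. Define $u_i$ for $i\in\FZ$ by $u_{-1}=\omega$, $u_0=1$ and $u_{i-1}=a_iu_i+u_{i+1}$. Then $\omega_i=u_{i-1}/u_i$ equals $[[a_i,\ldots,a_{i+\ell-1}]]$, and $u_{i-\ell}/u_i$ is the totally positive fundamental unit. Put
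$$
Q_i(x,y)=N(\fb)N(xu_i+yu_{i+1}),\qquad Q_i(x,y)^k=\sum_{r=1}^{2k+1}c_{i,r}x^{r-1}y^{r'-1},
$$
and $A_i=Q_i(1,0)$. We have $Q_{i+\ell}=Q_i$ and
\begin{equation}\label{rec}
Q_i(x+a_iy,y)=Q_{i-1}(y,x).
\end{equation}
In a quadratic family $Q_{-1}=Q$, so all the $Q_i$ have coefficients in $\FZ[t]$.

\begin{thm}[Jun--Lee {\cite[Thm.~1.2 of the arXiv version]{JL}}]\label{formula}
$$
\zeta(-k,\fb)=\sum_{i\bmod\ell}(-1)^i\Big(z\int_0^{a_i}Q_i(x,1)^k\,dx-\sum_{r=1}^{2k+1}c_{i,r}\beta_r\beta_{r'}\Big).
$$
\end{thm}

To pass from their notation to ours, note that their $i$-th lattice vector is $u_{-1-i}$. Their operator $R_k$ sends a form $H$ of degree $2k$ to $(2k+1)!\int_0^1H(x,1-x)\,dx$, and their operator $L_k$ sends $x^{r-1}y^{r'-1}$ to $B_rB_{r'}/(rr')$. The terms with $r$ odd vanish if $k\ge1$ and cancel in the alternating sum if $k=0$.

\subsection{The size of the zeta value}

\begin{prop}\label{size}
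Let $\Delta$ be the common discriminant of the $Q_i$. Then
$$
\zeta(-k,\fb)=\frac{|z|}{\Lambda_k}\,\Delta^{k/2}\sum_{i\bmod\ell}\Big(\big((-1)^ia_i\big)^{k+1}+O_k(a_i^k)\Big).
$$
\end{prop}

\begin{proof}
Let $\bar\omega_i$ be the conjugate of $\omega_i$. Since $\omega_i$ is reduced, both $\omega_i-a_i$ and $-\bar\omega_i$ lie in $(0,1)$. We have
$$
Q_i(x,1)=A_i(x+\omega_i-a_i)(x+\bar\omega_i-a_i),\qquad A_i=\frac{(-1)^i\sqrt\Delta}{\omega_i-\bar\omega_i}.
$$
Hence the coefficients of $Q_i$ are $O(\sqrt\Delta)$, and $c_{i,r}=O_k(\Delta^{k/2})$. For $0\le x\le a_i$ we also get
$$
Q_i(x,1)=(-1)^{i+1}\sqrt\Delta\,\big(x(a_i-x)/a_i+O(1)\big).
$$
Insert this in Theorem \ref{formula} and use $\int_0^1x^k(1-x)^k\,dx=1/\Lambda_k$.
\end{proof}

\section{Power sums and their denominators}\label{powersums}

For a polynomial $P(x)$, let $S(P;a)$ be the polynomial in $a$ which equals $P(0)+\cdots+P(a-1)$ for positive integers $a$. Thus $S(rx^{r-1};a)=B_r(a)-B_r$. For a given prime $p$, write $j\preceq h$ if each digit of $j$ in base $p$ is at most the corresponding digit of $h$. By Lucas' theorem, this is equivalent to $p\nmid\binom hj$.

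\subsection{Powers of a quadratic polynomial}
For odd $h\ge1$ put
$$
W_h(x,y)=\sum_{j>h/2}\binom hjx^jy^{h-j}.
$$
Then
\begin{equation}\label{W1}
W_h(x,y)+W_h(y,x)=(x+y)^h,\qquad(\partial_x-\partial_y)W_{2k+1}=\Lambda_k(xy)^k,
\end{equation}
the second sum being telescopic. Write $2k+1=p^eh_p+h''$ with $0\le h''<p^e$. We claim that
\begin{equation}\label{W2}
W_{2k+1}(x,y)\equiv W_{h_p}(x,y)^{p^e}(x+y)^{h''}\pmod p .
\end{equation}
Indeed, for $j=p^ej'+j''$ with $0\le j''<p^e$ we have $\binom{2k+1}j\equiv\binom{h_p}{j'}\binom{h''}{j''}$. If $j''\le h''$, then $|2j''-h''|<p^e$. So $2j-(2k+1)$ has the sign of the odd number $2j'-h_p$, and \eqref{W2} follows.

\begin{lem}\label{integral}
Let $P=(Ax^2+Bx+C)^k$ with indeterminates $A,B,C$, and write $\Lambda_k\int_0^xP=\sum_{r\ge1}g_rx^r$. Then $g_r\in\FZ[A,B,C]$, and $p\mid g_r$ whenever $s_p(r)>s_p(h_p)$.
\end{lem}

\begin{proof}
The $g_r$ are homogeneous, so we may set $A=-1$. By the theorem on symmetric polynomials, it suffices to take $P=(x-\rho_1)^k(\rho_2-x)^k$ and to check the assertions in $\FZ[\rho_1,\rho_2]$. By \eqref{W1}, $g_r$ is then the coefficient of $x^r$ in $W_{2k+1}(x-\rho_1,\rho_2-x)$, so it is integral.

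By \eqref{W2}, this polynomial is congruent modulo $p$ to a combination, with coefficients free of $x$, of the polynomials
$$
\big((x-\rho_1)^j(\rho_2-x)^{h_p-j}\big)^{p^e},\qquad j\preceq h_p .
$$
Modulo $p$, each of these is a product of $s_p(j)+s_p(h_p-j)=s_p(h_p)$ factors of the shape $\pm x^{p^i}+\text{constant}$. Every exponent of $x$ that occurs is therefore a sum of at most $s_p(h_p)$ powers of $p$, and has digit sum at most $s_p(h_p)$.
\end{proof}

\begin{lem}\label{sum}
With $P$ as above, $\Lambda_k\Pi_kS(P;a)\in\FZ[A,B,C,a]$.
\end{lem}

\begin{proof}
We have
$$
\Lambda_kS(P;a)=\sum_rg_r\sum_{0\le j<r}\binom rjB_ja^{r-j}.
$$
By the von Staudt--Clausen theorem, $pB_j$ is $p$-integral, and so is $B_j$ unless $j$ is a positive multiple of $p-1$. Thus the denominator is squarefree. If a term is not $p$-integral, then $p\nmid g_r$, $j\preceq r$, and $j$ is a positive multiple of $p-1$. This gives $p-1\le s_p(j)<s_p(r)\le s_p(h_p)$, so $p\mid\Pi_k$.
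\end{proof}

\subsection{The correction term}
The next lemma is a simpler relative of the main congruence of \cite{OS}.

\begin{lem}\label{bernoulli}
For $1\le r\le2k+1$,
$$
\gamma_r:=\beta_r\beta_{r'}-z\beta_r-z\beta_{r'}\in\FZ+\frac zr\FZ+\frac z{r'}\FZ .
$$
\end{lem}

\begin{proof}
We may assume that $r$ is even, and we may work over $\FZ_p$. Recall that $\beta_r\in\FZ_p$ if $p-1\nmid r$; for this and the congruences below see \cite[Ch.~15]{IR}. This settles the case where $p-1$ divides neither $r$ nor $r'$.

Suppose that $p-1$ divides exactly one of them, say $r$. Kummer's congruence reads
$$
(1-p^{r'-1})\beta_{r'}\equiv(1-p^{2k+1})z\pmod{pr\FZ_p}.
$$
Hence $\beta_{r'}-z\in pz\FZ_p+pr\FZ_p$. As $pr\beta_r\in\FZ_p$, we get $\gamma_r=\beta_r(\beta_{r'}-z)-z\beta_{r'}\in\FZ_p+(z/r)\FZ_p$.

If $p-1$ divides both, use
$$
\gamma_r=\frac zr\cdot\frac{B_r}{B_{2k+2}}(B_{r'}-B_{2k+2})+\frac z{r'}\cdot\frac{B_{r'}}{B_{2k+2}}(B_r-B_{2k+2}).
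$$
The three Bernoulli numbers lie in $-1/p+\FZ_p$, so their quotients and differences are in $\FZ_p$.
\end{proof}

Let $I=\FZ+(z/\Lambda_k)\FZ$, and let $I[t]$ be the group of polynomials with coefficients in $I$.

\begin{prop}\label{congruence}
For every quadratic family,
$$
Z_k\equiv z\sum_{i\bmod\ell}(-1)^iS\big(Q_i(x,1)^k;a_i\big)\pmod{I[t]}.
$$
\end{prop}

\begin{proof}
Write $[x^j]$ for the coefficient of $x^j$. The Euler--Maclaurin formula for a polynomial is
$$
\int_0^aP=S(P;a)+\frac{P(a)-P(0)}2-\sum_r\beta_r\,[x^{r-1}]\big(P(x+a)-P(x)\big).
$$
Take $P=Q_i(x,1)^k$ and $a=a_i$. By \eqref{rec}, $P(x+a_i)=\sum_rc_{i-1,r}x^{r'-1}$. The differences $P(a_i)-P(0)=A_{i-1}^k-A_{i+1}^k$ cancel in the alternating sum over $i$. After a shift of the index, Theorem \ref{formula} becomes
$$
Z_k=\sum_{i\bmod\ell}(-1)^i\Big(zS\big(Q_i(x,1)^k;a_i\big)-\sum_rc_{i,r}\gamma_r\Big).
$$
Lemma \ref{integral}, applied to $Q_i(x,1)$ and $Q_i(1,x)$, shows that $\Lambda_kc_{i,r}/r$ and $\Lambda_kc_{i,r}/r'$ lie in $\FZ[t]$. Hence $c_{i,r}\gamma_r\in I[t]$ by Lemma \ref{bernoulli}.
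\end{proof}

\section{Nonvanishing part}\label{nonvanishing}

We show that all of $\Pi_k$ is needed already for the polynomial
$$
T(\tau)=S\big((\tau x-x^2-1)^k;\tau\big)\in\FQ[\tau].
$$

\begin{prop}\label{nonzero}
If $p\mid\Pi_k$, then $\Lambda_kT$ has a coefficient which is not $p$-integral.
\end{prop}

\begin{proof}
Since $h_2=1$, the prime $p$ is odd. We must show that $p\Lambda_kT$ is nonzero modulo $p$.

\emph{Step 1: reduction to $h_p$.}
Put $\tau=\xi+\xi^{-1}$ and $G(x)=W_{2k+1}(x-\xi^{-1},\xi-x)$. By \eqref{W1}, $G'(x)=\Lambda_k(\tau x-x^2-1)^k$. For all $j\ge0$ we have $pB_j\equiv\sum_{m\in\FF_p}m^j\pmod p$, where $0^0=1$. Therefore, in $\FF_p[\xi^{\pm1}]$,
$$
p\Lambda_kT=\sum_{m\in\FF_p}\big(G(\tau+m)-G(-m)\big)=2\Psi_{2k+1},
$$
where
$$
\Psi_h=\sum_{m\in\FF_p}W_h(\xi+m,-\xi^{-1}-m).
$$
The last equality uses the first identity in \eqref{W1}. By \eqref{W2}, $\Psi_{2k+1}=(\xi-\xi^{-1})^{h''}\Psi_{h_p}^{p^e}$. So it suffices to prove $\Psi_{h_p}\ne0$.

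Write $h_p=2\kappa+1$. By minimality, $\lfloor h_p/p^i\rfloor$ is even for all $i\ge1$. Thus the last digit of $h_p$ is odd and the other digits are even. If $\kappa_0$ is the last digit of $\kappa$, it follows that
\begin{equation}\label{digits}
\kappa_0\le\frac{p-3}2,\qquad s_p(\kappa)=\frac{s_p(h_p)-1}2\ge\frac{p-1}2,\qquad p\nmid\Lambda_\kappa .
\end{equation}

\emph{Step 2: differentiation.}
Put $w(X)=W_{h_p}(X,1-X)$ and $X_m=(\xi+m)/(\xi-\xi^{-1})$. If $\Psi_{h_p}=0$, then $\sum_mw(X_m)=0$ by homogeneity. We have $w'(X)=\Lambda_\kappa X^\kappa(1-X)^\kappa$ and
$$
X_m(1-X_m)=-\frac{m^2+m\tau+1}{(\xi-\xi^{-1})^2},\qquad \xi\frac{dX_m}{d\xi}=-\frac{2+m\tau}{(\xi-\xi^{-1})^2}.
$$
Differentiating in $\xi$, we find that
$$
\Theta=\sum_{m\in\FF_p}(2+m\tau)(m^2+m\tau+1)^\kappa
$$
vanishes in $\FF_p[\tau]$. We now exhibit a nonzero coefficient of $\Theta$.

\emph{Step 3: a coefficient of $\Theta$.}
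Choose $c\equiv\kappa+1\pmod{p-1}$ with $-\frac{p-1}2<c\le\frac{p-1}2$. By \eqref{digits} there is $g\preceq\kappa$ with $s_p(g)=|c|$. Let $g_0\le\kappa_0$ be its last digit. The term $m=0$ of $\Theta$ is constant. Writing $\mu=m+m^{-1}$, the coefficient of $\tau^{\kappa+1-g}$ is therefore
$$
\binom\kappa g\Big(\sum_{m\ne0}m^{c}\mu^g+\frac{2g_0}{\kappa_0+1-g_0}\sum_{m\ne0}m^{c-1}\mu^{g-1}\Big),
$$
where the second term is omitted if $g_0=0$.

For $\mu\in\FF_p$ we have $\mu^j=\mu^{s_p(j)}$. So the first sum is $\sum_{m\ne0}(1+m^{\pm2})^{|c|}$, which equals $-2$ if $c=\frac{p-1}2$ and $-1$ otherwise. If $g_0>0$, then $s_p(g-1)=|c|-1$. The second sum is then $\sum_{m\neq0}(1+m^2)^{c-1}=-1$ for $c>0$, and $\sum_{m\neq0} m^{-2}(1+m^{-2})^{|c|-1}=0$ for $c<0$. The large parenthesis is thus
$$
-1,\qquad-\frac{\kappa_0+1+g_0}{\kappa_0+1-g_0},\qquad-\frac{2(\kappa_0+1)}{\kappa_0+1-g_0}
$$
for $c\le0$, for $0<c<\frac{p-1}2$ and for $c=\frac{p-1}2$, respectively. All three are nonzero in $\FF_p$, because $0\le g_0\le\kappa_0\le\frac{p-3}2$. Since $p\nmid\binom\kappa g$, we get $\Theta\ne0$, a contradiction.
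\end{proof}

\section{Partial zeta functions of totally real fields in a family}\label{families}

In Sections \ref{families}--\ref{minimum} we fix a family of degree $d$ and an integer $q\ge1$.

\subsection{The generic field}
Let $\cL\subset\FQ((1/t))$ be the field of Laurent series that converge for large $t$. A nonzero $g\in\cL$ satisfies $g(n)\sim\lc(g)n^{\deg g}$, so its sign is eventually constant. Let $\cK\subset M_d(\FQ(t))$ be the $\FQ(t)$-algebra generated by the $E_i$.

\begin{lem}\label{field}
The algebra $\cK$ is a field of degree $d$ over $\FQ(t)$, and it has $d$ embeddings $\iota_1,\ldots,\iota_d$ into $\cL$ over $\FQ(t)$. Moreover $\det\big(\deg\iota_j(E_i)\big)_{i,j<d}\ne0$.
\end{lem}

\begin{proof}
Each element of $\cK$ specializes, for almost all $n\in\cN$, to the matrix of an element of $K_n$. Hence $\cK$ is commutative and its nonzero elements have nonzero determinant. So $\cK$ is a field, of degree at most $d$. Let $e$ be the degree over $\FQ$ of its field of constants, and let $h$ be the number of its places above $t=\infty$. Then $eh\le[\cK:\FQ(t)]\le d$.

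The $E_i$ generate a free abelian group $U$ of rank $d-1$. They are integral over $\FQ[t]$ and have determinant $1$, so their divisors are supported above $\infty$. These divisors generate a group of rank at most $h-1$. An element of $U$ with trivial divisor is algebraic over $\FQ$. Its characteristic polynomial is then constant, and specialization shows that it is an algebraic unit. By Dirichlet's theorem, such elements form a group of rank at most $e-1$.

Thus $eh\le d\le e+h-1$, which forces $e=1$ or $h=1$. If $h=1$, all the $E_i$ have constant characteristic polynomials, which was excluded. So $e=1$ and $h=d$. The place $\infty$ therefore splits completely, and algebraic Laurent series converge. Finally, the divisors of the $E_i$ are independent and $\sum_j\deg\iota_j(E_i)=0$, which gives the last assertion.
\end{proof}

The space $\FQ(t)^d$ has dimension one over $\cK$. Given $0\ne v\in\FZ^d$, let $x/v$ be the element of $\cK$ which takes $v$ to $x$. Put $\lambda_j(x)=\iota_j(x/v)$. These are $d$ independent linear forms over $\cL$.

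\begin{lem}\label{split}
We have $F=F(v)\lambda_1\cdots\lambda_d$ with $0\ne F(v)\in\FQ[t]$. The coefficients of the $\lambda_j$ are integral over $\FQ[t,1/F(v)]$. For large $n\in\cN$ and all $x\in M_n$, the numbers $\lambda_j(n;x)$ are the $d$ real conjugates of $x/v\in K_n$.
\end{lem}

\begin{proof}
For $\alpha\in\cK$, the identity $F(\alpha v)=\det(\alpha)F(v)$ holds for almost all $n\in\cN$, hence identically. This gives the factorization. It also shows that $x/v$ has characteristic polynomial $F(Xv-x)/F(v)$, which gives the integrality. As $x$ runs over the standard basis, the $x/v$ form a basis of $\cK$ whose multiplication table specializes to that of the corresponding basis of $K_n$. So for large $n$ the $\iota_j$ specialize to $d$ distinct homomorphisms $K_n\to\FR$.
\end{proof}

We fix a factorization $F=L_1\cdots L_d$ over $\cL$ and let $L$ be the matrix of the $L_j$. Then $|\det L(n)|\asymp n^\delta$. For large $n\in\cN$, the form $F^*(n;y)$ is a nonzero multiple of the norm form of the lattice dual to $M_n$ under the trace. Hence $F^*$ has no nontrivial zero over $\FQ(t)$. Since its coefficients have a common denominator, $\nu$ is finite. The group $U_n$ acts on the vectors $y$ by the inverse transpose.

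\subsection{The functional equation}
Let $n\in\cN$ be large and let $f$ be $U_n$-invariant. Write $f(x)=\sum_{y\bmod q}\hat f(y)e^{2\pi i\,x\cdot y/q}$. For $\be\in\{0,1\}^d$ put
\begin{align*}
\Gamma_\be(s)&=\prod_j\pi^{-(s+e_j)/2}\,\Gamma\Big(\frac{s+e_j}2\Big),\\
\xi_\be(s)&=\sum_{x\in(\FZ^d\setminus0)/U_n}f(x)|F(n;x)|^{-s}\prod_j\sgn L_j(n;x)^{e_j}.
\end{align*}
Define $\xi_\be^*(s)$ in the same way from $\hat f$, $F^*$ and the $L_j^*$. Hecke's functional equation, which holds for any lattice by Poisson summation (cf.\ \cite{Tate}), is
\begin{equation}\label{FE}
\Gamma_\be(s)\xi_\be(s)=\frac{i^{\,e_1+\cdots+e_d}\,q^{d(1-s)}}{|\det L(n)|}\,\Gamma_\be(1-s)\xi_\be^*(1-s).
\end{equation}
Both sides are holomorphic, except for at most simple poles at $0$ and $1$ when $\be=0$. They are bounded at infinity in vertical strips.

Let $O$ be one of the $2^d$ orthants cut out by the $L_j(n;\cdot)$, and let $\eta_j$ be the sign of $L_j$ on $O$. The sum of $f(x)|F(n;x)|^{-s}$ over $(O\cap\FZ^d)/U_n$ is
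\begin{equation}\label{orthant}
\zeta_n(s,f,O)=2^{-d}\sum_\be\eta_1^{e_1}\cdots\eta_d^{e_d}\,\xi_\be(s).
\end{equation}
For the totally positive orthant this is $\zeta_n(s,f)$.

\begin{lem}\label{sign}
Let $\be(k)$ be the vector all of whose entries are congruent to $k+1$ modulo $2$. For every orthant $O$,
$$
\zeta_n(-k,f)=2^{-d}\xi_{\be(k)}(-k)=(\sgn F|_O)^{k+1}\zeta_n(-k,f,O).
$$
\end{lem}

\begin{proof}
If $\be\ne\be(k)$, then $\Gamma_\be$ has a pole at $-k$. This pole has order $d\ge2$ when $\be=0$. Hence $\xi_\be(-k)=0$. Now use \eqref{orthant} and $\eta_1\cdots\eta_d=\sgn F|_O$.
\end{proof}

\section{Cone decomposition and quasi-polynomials}\label{cones}

\subsection{Lattice points in moving polytopes}

\begin{lem}\label{moments}
Let $S_n\subset\FZ^d$ be defined by a congruence modulo $q$ and finitely many strict or weak linear inequalities whose coefficients are polynomials in $n$ over $\FQ$. Suppose that $S_n\subset[-n^c,n^c]^d$ for some $c\in\FN$ and all large $n$. Then there are $m$ and $n_0$ such that, for every monomial $x^\alpha$, the sum $\sum_{x\in S_n}x^\alpha$ is a quasi-polynomial with period $m$ for $n\ge n_0$.
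\end{lem}

\begin{proof}
After translation by $(n^c,\ldots,n^c)$, the $S_n$ form, for large $n$, a parametric Presburger family in $\FZ_{\ge0}^d$. By \cite[Thm.~1.15, Property 4]{BGW}, there is $m$ such that for large $n$ in a fixed class modulo $m$ we have an identity
$$
\Big(\sum_{x\in S_n}e^{x\cdot u}\Big)\prod_j\big(1-e^{b_j(n)\cdot u}\big)=\sum_j\alpha_je^{c_j(n)\cdot u}.
$$
Here the product and the sum over $j$ are finite, $\alpha_j\in\FQ$, $b_j,c_j\in\FQ[t]^d$ and $b_j\ne0$.

The product is the specialization of a nonzero element of $\FQ[t][[u_1,\ldots,u_d]]$. Let $g(t)$ be the coefficient of its least monomial in the graded lexicographic order. Whenever $g(n)\ne0$, comparing coefficients expresses the sums $\sum_{x\in S_n}x^\alpha$ recursively as values of fixed elements of $\FQ[t,1/g]$. A rational function over $\FQ$ which is integral at infinitely many integers is a polynomial.
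\end{proof}

\subsection{Shintani's formula}
Let $(g_{ij})$ be a $d\times d$ matrix with positive entries, and let $x_j=\sum_iy_ig_{ij}$ with $0\ne y\in[0,1]^d$. By \cite[Prop.~1]{Shin} (see also \cite[\S2.4]{Hida}), the series
$$
\sum_{r\in\FZ_{\ge0}^d}\prod_j\Big(x_j+\sum_ir_ig_{ij}\Big)^{-s}
$$
continues meromorphically, and its value at $s=-k$ is
\begin{equation}\label{shintani}
\frac{(-1)^{dk}k!^d}d\sum_{j=1}^d\Big[u^{dk}\prod_{l\ne j}T_l^k\Big]\,
\frac{\exp(-u\sum_lx_lT_l)}{\prod_i\big(1-\exp(-u\sum_lg_{il}T_l)\big)}\bigg|_{T_j=1}.
\end{equation}
We only need that \eqref{shintani} is a polynomial over $\FQ$ in the $x_j$ and the $g_{ij}^{\pm1}$, and that it is invariant under permutations of the index $j$.

\subsection{Evaluation of the zeta values}
Call a residue class \emph{admissible} for $f$ if it contains infinitely many $n\in\cN$ and $f$ is $U_n$-invariant for all of them.

\begin{prop}\label{qp}
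There are $m$ and $n_0$ with the following properties, for all $k$ and $f$. If $n\in\cN$, $n\ge n_0$ and $f$ is $U_n$-invariant, then the class of $n$ modulo $m$ is admissible for $f$. On each admissible class, $\zeta_n(-k,f)$ is given for $n\ge n_0$ by a polynomial in $\FQ[t]$.
\end{prop}

\begin{proof}
The first property holds once $m$ is sufficiently divisible and $n_0$ is large, because $E_i(n)\bmod q$ depends only on a residue class of $n$.

Dividing $F$ by the monic greatest common divisor $g(t)$ of its coefficients divides $\zeta_n(-k,f)$ by $g(n)^k$ for large $n$. So we may assume $g=1$. The polynomials $F(v)$, $v\in\FZ^d$, span the same $\FQ$-space as the coefficients of $F$. Hence there is a finite set $V\subset\FZ^d\setminus0$ such that the $F(v)$, $v\in V$, have no common complex zero.

Fix $v\in V$, with its forms $\lambda_j$, and let $O$ be the orthant containing $v$. For a permutation $\sigma$ of $\{1,\ldots,d-1\}$ put $E_{\sigma,i}=E_{\sigma(1)}\cdots E_{\sigma(i-1)}$, $1\le i\le d$. We apply \cite[Thm.~1]{DF} in the coordinates $\lambda_j(n;\cdot)$. It gives weights $w_\sigma\in\{0,\pm1\}$ and, for $w_\sigma\ne0$, half-open simplicial cones $C_\sigma\subset O$ spanned by the $E_{\sigma,i}(n)v$, such that
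$$
\sum_\sigma w_\sigma\,\#(C_\sigma\cap U_nx)=1\qquad(x\in O),
$$
the cardinalities being bounded.

The weights and the choice of boundary faces are determined by the signs of the minors of $(\iota_j(E_{\sigma,i})(n))$ and by the sign of $\det(\log\iota_j(E_i)(n))_{i,j<d}$. The minors are values of elements of $\cL$. The last determinant is asymptotic to a nonzero multiple of $(\log n)^{d-1}$ by Lemma \ref{field}. So these data do not depend on $n$ when $n$ is large.

Let $R_\sigma(n)$ be the half-open parallelepiped spanned by the $qE_{\sigma,i}(n)v$ whose translates tile $C_\sigma$. Substitute $x_j=\lambda_j(x)$ and $g_{ij}=q\,\iota_j(E_{\sigma,i})$ in \eqref{shintani}. The result is a polynomial $P_{\sigma,k}(t;x)$ in $x$. Its coefficients lie in $\FQ(t)$ by the symmetry in $j$. They are integral over $\FQ[t,1/F(v)]$, by Lemma \ref{split} and because the $E_i^{\pm1}$ are integral over $\FQ[t]$. Therefore they lie in $\FQ[t,1/F(v)]$. Lemma \ref{sign} now gives, for large $n$,
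$$
\zeta_n(-k,f)=\sgn(F(n;v))\,F(n;v)^k\sum_\sigma w_\sigma\sum_{x\in R_\sigma(n)\cap\FZ^d}f(x)P_{\sigma,k}(n;x).
$$

Apply Lemma \ref{moments} to the points of $R_\sigma(n)$ in each class modulo $q$, for all $\sigma$ and all $v\in V$. This provides $m$ and $n_0$ independent of $k$ and $f$. On an admissible class, $\zeta_n(-k,f)$ is then given for $n\ge n_0$ by an element of $\FQ[t,1/F(v)]$, for each $v\in V$. These rational functions agree at infinitely many points, so they are equal. A pole would be a common zero of the $F(v)$, so there is none.
\end{proof}

\section{The minimum of the dual form}\label{minimum}

In this section $n\to\infty$ in $\cN$. For $G=F$ or $F^*$, let $\mu_n(G)$ be the minimum of $|G(n;y)|$ over $0\ne y\in\FZ^d$. Clearing denominators shows that $\mu_n(F)\gg1$ and $\mu_n(F^*)\ge n^{-O(1)}$. The logarithmic image of $U_n$ has a fundamental parallelepiped of diameter $O(\log n)$.

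The proof of the next lemma uses reduced bases over $\FQ[t]$, which go back to Mahler \cite{Mahler}.

\begin{lem}\label{min}
We have $\mu_n(F^*)=n^{-\nu+o(1)}$.
\end{lem}

\begin{proof}
For the upper bound, specialize a vector $y\in\FZ[t]^d$ with $\deg F^*(y)=-\nu$.

Suppose that, for some $\varepsilon>0$ and infinitely many $n$, there is $0\ne y_n\in\FZ^d$ with $|F^*(n;y_n)|\le n^{-\nu-\varepsilon}$. Moving $y_n$ by $U_n$, we may assume that $\log|L_j^*(n;y_n)|=O(\log n)$ for all $j$. Along a subsequence,
$$
|L_j^*(n;y_n)|=n^{\theta_j+o(1)},\qquad\theta_1+\cdots+\theta_d<-\nu .
$$
For $0\ne u\in\FQ[t]^d$ put $\rho(u)=\max_j(\deg L_j^*(u)-\theta_j)$. Then
$$
d\,\rho(u)\ge\deg F^*(u)-\sum_j\theta_j>0 .
$$
The values of $\rho$ lie in finitely many cosets of $\FZ$. So there is a basis $u_1,\ldots,u_d$ of $\FQ[t]^d$ for which the sum of the $\rho_i=\rho(u_i)$ is minimal. Let $c_{ij}\in\FQ$ be the coefficient of $t^{\rho_i+\theta_j}$ in $L_j^*(u_i)$, taken to be $0$ if the exponent is not an integer.

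The matrix $(c_{ij})$ is invertible. Otherwise there is a nontrivial rational relation $\sum_i\alpha_ic_{ij}=0$, valid for all $j$. In each column only one class of the $\rho_i$ modulo $\FZ$ contributes. So we may assume that the $\rho_i$ with $\alpha_i\ne0$ are congruent modulo $\FZ$. Let $\rho_l$ be the largest of them. Replacing $u_l$ by $\sum_i\alpha_it^{\rho_l-\rho_i}u_i$ gives a basis with a smaller sum, which is impossible.

Write $y_n=\sum_ix_iu_i(n)$. The rational numbers $x_i$ have bounded denominators, since the matrix of the $u_i$ lies in $GL_d(\FQ[t])$. We have
$$
n^{-\theta_j}L_j^*(n;y_n)=\sum_ix_in^{\rho_i}\big(c_{ij}+o(1)\big).
$$
Hence $|x_i|\le n^{-\rho_i+o(1)}\to0$. So $y_n=0$ for large $n$, a contradiction.
\end{proof}

\begin{lem}\label{count}
For $G=F$ or $F^*$ and fixed $c>1$,
$$
\mu_n(G)^{-c}\le\sum_{y\in(\FZ^d\setminus0)/U_n}|G(n;y)|^{-c}\ll(\log n)^{d-1}\mu_n(G)^{-c}.
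$$
\end{lem}

\begin{proof}
The lower bound is clear. Use the linear factors of $G$ as coordinates, and cover the logarithmic fundamental parallelepiped by $O((\log n)^{d-1})$ unit cubes. Let $X\ge\mu_n(G)$. Every orbit with $|G|\le X$ meets one of $O((\log n)^{d-1})$ coordinate boxes of volume $O(X)$. Cut each box into $O(X/\mu_n(G))$ boxes of volume less than $\mu_n(G)$. Such a box contains at most one lattice point, as one sees by taking differences. So there are $O((\log n)^{d-1}X/\mu_n(G))$ orbits with $|G|\le X$. Summing over dyadic ranges gives the result.
\end{proof}

\begin{prop}\label{growth}
Fix $k\ge0$ and $f$. As $n\to\infty$ with $f$ invariant under $U_n$,
$$
|\zeta_n(-k,f)|\le n^{(k+1)\nu-\delta+o(1)} .
$$
Equality holds if $k$ is odd and $f=1$.
\end{prop}

\begin{proof}
Fix $\varepsilon>0$. By \eqref{FE}, \eqref{orthant}, Stirling's formula and Lemmas \ref{min} and \ref{count},
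\begin{equation}\label{left}
|\zeta_n(s,f)|\le(1+|s|)^{O(1)}\,n^{(1+\varepsilon)\nu-\delta+o(1)}\qquad(\Re s=-\varepsilon).
\end{equation}
For $k\ge1$, take $\varepsilon=k$. For $k=0$, note that $|\zeta_n(s,f)|\le n^{o(1)}$ on $\Re s=2$, by Lemma \ref{count} with $G=F$. The function $(s-1)e^{s^2}\zeta_n(s,f)$ is holomorphic and bounded for $-\varepsilon\le\Re s\le2$. Apply the three lines theorem with \eqref{left}, and let $\varepsilon\to0$.

If $k$ is odd and $f=1$, we may take $q=1$. Lemma \ref{sign} and \eqref{FE} give
$$
\zeta_n(-k,1)=\frac{\Gamma_0(k+1)}{2^d\,\Gamma_0(-k)\,|\det L(n)|}\sum_{y\in(\FZ^d\setminus0)/U_n}|F^*(n;y)|^{-k-1}.
$$
The gamma factors are finite and nonzero. Lemmas \ref{min} and \ref{count} now give the equality.
\end{proof}

\section{Application: the zeta values in a family}\label{application}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (1) follows from Proposition \ref{size} by letting $n\to\infty$ in $\cN$. For odd $k$, every term of the sum is positive.

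By Proposition \ref{congruence} and Lemma \ref{sum}, the coefficients of $Z_k$ lie in
$$
\FZ+\frac z{\Lambda_k\Pi_k}\FZ=\frac1{C_k^*}\FZ .
$$
This proves (2).

For (3), the product $n(n+4)$ is squarefree for infinitely many $n$, by an elementary sieve. For these $n$ we have $O_{K_n}=[1,\omega(n)]$ with
$$
\omega(n)=\tfrac12\big(n+\sqrt{n^2+4n}\big)=[[n,1]],\qquad Q=-tx^2+txy+y^2 .
$$
By (1), the leading coefficient of $Z_k$ is $|z|/\Lambda_k$. This accounts for the full power of $p$ in $C_k^*$ when $p\nmid\Pi_k$.

Now let $p$ divide both $\Pi_k$ and $C_k^*$. Since $\Pi_k$ is squarefree, $v_p(z/\Lambda_k)\le0$. So every element of $I$ has valuation at least $v_p(z/\Lambda_k)$. We have $a_1=1$ and
$$
Q_0(x,1)=x^2-tx-t=(x+1)^2-(t+2)(x+1)+1 .
$$
Hence the alternating sum in Proposition \ref{congruence} differs from $(-1)^kT(t+2)$ by an element of $\FZ[t]$, and
$$
Z_k\equiv(-1)^kz\,T(t+2)\pmod{I[t]} .
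$$
By Proposition \ref{nonzero}, the right side has a coefficient of valuation at most $v_p(z/\Lambda_k)-1=-v_p(C_k^*)$. Therefore so has $Z_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $m$ and $n_0$ from Proposition \ref{qp}. Define $Z_{k,f}$ by that proposition on the admissible classes, and as $0$ on the others. Each admissible class contains infinitely many $n\in\cN$, so Proposition \ref{growth} gives the assertions on the degree.
\end{proof}

\begin{cor}
For a quadratic family, $\nu=\delta+D$. Thus its ray class partial zeta values at $s=-k$, for any fixed modulus $q$, are given for large $n$ by quasi-polynomials of degree at most $k\delta+(k+1)D$.
\end{cor}

\begin{proof}
The matrix of the totally positive fundamental unit is a product of the matrices $\left(\begin{smallmatrix}a_i&1\\1&0\end{smallmatrix}\right)$. Its trace is nonconstant because $D\ge1$. So we have a family of degree $2$. Comparing the two theorems at $k=1$ gives $2\nu-\delta=\delta+2D$.
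\end{proof}

\begin{remark}\label{compare}
In the arXiv version of \cite{JL}, the bound $kC+D$ has $C=2\deg\alpha+\deg b_1$. Here $\alpha$ is the coefficient of $\omega$ in the totally positive fundamental unit, and $b_1$ is the middle coefficient of $Q$. If all the $a_i$ have degree one, that bound exceeds ours by $(2\ell-3)k$. For $\omega=[[n,1]]$ it equals $k+1$, whereas the true degree is $2k+1$.
\end{remark}

\begin{remark}\label{noF}
Suppose that $M_n=\fb_n^{-1}$ and that only the matrices $E_i$ are given. Lemma \ref{field} does not use $F$. The product $\lambda_1\cdots\lambda_d$ is proportional to a form $F_0$ over $\FZ[t]$ whose coefficients have no common zero. The content $g(n)$ of $F_0(n;x)$ divides a fixed integer, so it is periodic in $n$. The form $N(\fb_n)N(x)$ is primitive, so it equals $\pm F_0(n;x)/g(n)$ for large $n$. The condition on $F$ therefore holds after splitting $\cN$ according to this sign and a residue class.
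\end{remark}

\begin{remark}\label{necessary}
Let $j\ge3$ be odd, and put
$$
E_1=\begin{pmatrix}a&t^j\\2^j&a'\end{pmatrix},\qquad a=1+2t,\qquad a'=\frac{1+(2t)^j}{1+2t},
$$
with $F=2^jx^2+(a'-a)xy-t^jy^2$. Meyer's formula (see \cite{Zagier2}) gives
$$
\pm12\,\zeta_n(0,1)=\frac{a(n)+a'(n)}{2^j}-12\,s(1+2n,2^j)-3,
$$
with a fixed sign, where $s(\cdot,\cdot)$ is the Dedekind sum. The Dedekind sum here is periodic in $n$ and not constant, so the value is not eventually a polynomial. The coefficient of $n^2$ on the right is $2^{2-j}$, so there is no universal denominator in Theorem \ref{main2}.

Next take $F=x^2-bxy-y^2$ and $E_1=\left(\begin{smallmatrix}b^2+1&b\\b&1\end{smallmatrix}\right)$, with $b=t-10$ and $n\ne10$. Then $\zeta_n(-1,1)=|b(n)^3+11b(n)|/360$. So small $n$ must be excluded in general.
\end{remark}

\begin{exam}
For the family of Theorem \ref{main1}(3), put $\tau=n+2$. Then
\begin{align*}
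\zeta(0,\fb_n)&=(\tau-3)/12,\\
\zeta(-1,\fb_n)&=(\tau^3-\tau)/720,\\
\zeta(-2,\fb_n)&=(\tau^5-10\tau^3+9\tau)/7560,\\
\zeta(-3,\fb_n)&=(3\tau^7-42\tau^5+217\tau^3-178\tau)/100800 .
\end{align*}
The last line shows the first nontrivial factor $\Pi_3=3$, which the leading coefficient does not detect.
\end{exam}

\begin{exam}
Let $M_n=\FZ[\theta_n]$ with the power basis, where $\theta_n$ is a root of $g(n;X)$ and $g\in\FZ[t][X]$ is monic of degree $d$. Let $F$ be the norm form, so that $\Delta$ is the discriminant of $g$. Euler's description of the dual basis gives $F^*(y)=\pm F(Hy)/\Delta$ with $H\in GL_d(\FZ[t])$. Hence $\nu=2\delta$, and the degree in Theorem \ref{main2} is $(2k+1)\delta$.

For the simplest cubic fields, $g=X^3-tX^2-(t+3)X-1$ and $\Delta=(t^2+3t+9)^2$. With the units $\theta_n^2$ and $(\theta_n+1)^2$, the value $\zeta_n(-k,1)$ has degree exactly $4k+2$ for every odd $k$.

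In any degree $d$ one may take $g=\prod_{i=1}^d(X-it)-1$, which is irreducible for $t=n\ge1$ by a classical observation of Schur. For large $n$ its roots are real and equal to $in+O(n^{1-d})$. It follows that the $(\theta_n-in)^2$, $1\le i<d$, are independent totally positive units. For odd $k$, the value $\zeta_n(-k,1)$ is eventually a quasi-polynomial of degree exactly $(2k+1)d(d-1)/2$.
\end{exam}

\end{document}
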